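\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathbb F}_{q^2}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newenvironment{proof}{\begin{trivlist}\item[]{\em Proof. }}%
{\samepage\hfill$\diamond$\end{trivlist}}

\title{Constructing nonadditive perfect quantum codes via switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a perfect quantum code need not be equivalent to a stabilizer code.
For every prime power $q$ and every $m\geq 3$, a quantum Hamming code of length
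$n=(q^{2m}-1)/(q^2-1)$ belongs to a continuous family of perfect codes with
exponentially many essential parameters. For qubits we construct, at every admissible
length except five, a perfect code which is not equivalent to a subspace of any proper
stabilizer code. We also characterize the perfect stabilizer codes that can be deformed.
\end{abstract}

\section{Introduction}

Let $q=p^h$ with $p$ prime, and let $\HH=({\mathbb C}^q)^{\otimes n}$. The tensor factors
of $\HH$ are called {\em sites}. A non-zero subspace $C\subseteq\HH$ with orthogonal
projector $P$ is a (pure) {\em one-error-correcting code} if $PEP=0$ for every traceless
operator $E$ acting on at most two sites. The {\em ball} around a subspace $C$ is
$$
B(C):=M_1C+\ldots+M_nC,
$$
where $M_j$ is the algebra of all operators acting on site $j$ only.
A one-error-correcting code is {\em perfect} if $B(C)=\HH$, or equivalently if it attains
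the quantum Hamming bound $(1+n(q^2-1))\dim C\leq q^n$. By divisibility, the parameters of
a perfect code are
\begin{equation}\label{eq:par}
n=\frac{q^{2m}-1}{q^2-1},\qquad \dim C=q^{n-2m},\qquad m\geq 2.
\end{equation}
According to \cite{li-xing}, allowing more errors gives no further non-trivial perfect
codes. The smallest example is the five-qubit code \cite{bennett,laflamme}. Perfect
stabilizer codes exist for all parameters (\ref{eq:par}), see
\cite{bierbrauer-edel,crss,gottesman,ketkar}.

Two codes are {\em equivalent} if one is mapped to the other by a tensor product of
one-site unitaries followed by a permutation of the sites. A code is {\em nonadditive} if
it is not equivalent to a stabilizer code. It is {\em strongly nonadditive}
\cite{roy-vatan} if no equivalent code is contained in a stabilizer code other than $\HH$.
Nonadditive codes go back to \cite{rhss}, and many good ones are codeword stabilized
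\cite{cross,yu-chen-oh}. Continuous families are known for some short codes \cite{du} and
for absolutely maximally entangled states \cite{burchardt-raissi}.

With the parameters of perfect codes determined, the next question is whether every
perfect code is equivalent to a stabilizer code. Its classical counterpart was answered by
Vasil'ev \cite{vasilev}, who found nonlinear perfect binary codes; see
\cite{lindstrom,schonheim} for other alphabets. The closest quantum results are due to
Rains \cite{rains}. He proved that the five-qubit code is unique up to equivalence, and he
constructed optimal nonadditive codes of distance two, which detect an error but do not
correct it. To our knowledge no nonadditive perfect code has been described, for any $q$.

In this paper we answer the question negatively for all $q$ and all $m\geq3$. Together
with the theorem of Rains, this settles it at every length for qubits. The case $m=2$,
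$q\geq 3$ remains open.
In Section \ref{sec-switch} we adapt the switching method, which originates in
\cite{vasilev}, to quantum codes. We prove that a perfect stabilizer code can be deformed
exactly when one of its non-trivial logical operators, regarded as a function on the
syndromes, has a linear translator.
In Section \ref{sec-fam} we obtain families of nonadditive perfect codes. For qubits they
have $2^{(3n+1)/4}/(3n+1)-1$ real parameters. When $q$ is prime, we show that the number of
parameters is optimal near the initial code up to a factor linear in $n$.
In Section \ref{sec-qubit} we prove that every perfect stabilizer code on more than five
qubits can be deformed, and we construct strongly nonadditive perfect codes of all these
lengths.

\section{Switching of perfect codes}\label{sec-switch}

Let $G=G_1\oplus\ldots\oplus G_n$, where each $G_j$ is a $2h$-dimensional space over $\Fp$
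with a non-degenerate alternating form, and let $\la\cdot,\cdot\ra$ be the orthogonal sum
of these forms. The elements of $G$ are called {\em words}, and the {\em weight} of a word
is the number of its non-zero entries. The Pauli operators $E_u$, $u\in G$, are tensor
products of one-site unitaries. We normalize them so that
$$
E_0=I,\qquad E_{-u}=E_u^\dagger,\qquad E_uE_v\in{\mathbb C}^*E_{u+v},\qquad
E_uE_v=\exp(2\pi\ii\la u,v\ra/p)\,E_vE_u.
$$
The $E_u$ with $u$ supported on a given set of sites form an orthogonal basis of the
operators on these sites. Hence $C$ is one-error-correcting if and only if the spaces
$E_uC$, with $u$ of weight at most one, are mutually orthogonal. The sum of these spaces is
$B(C)$.

In a classical switching, a part of a perfect code is translated along one coordinate in
such a way that its neighbourhood is preserved. The following theorem replaces the
translation by an arbitrary one-site unitary.

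\begin{theorem}\label{th:switch}
Let a perfect code $C$ be the orthogonal sum of subspaces $Q_1,\ldots,Q_s$. For each $a$
let $U_a$ be a unitary acting on a single site, which may depend on $a$, such that
$U_aB(Q_a)=B(Q_a)$. Then $U_1Q_1+\ldots+U_sQ_s$ is a perfect code.
\end{theorem}
\begin{proof}
Let $u$ range over the words of weight at most one. The spaces $E_uQ_a$ are mutually
orthogonal with sum $\HH$, so $\HH$ is the orthogonal sum of the balls $B(Q_a)$. We have
$M_jU_a=U_aM_j$ for every site $j$, and therefore
$$
B(U_aQ_a)=U_aB(Q_a)=B(Q_a).
$$
Moreover $U_aQ_a$ is one-error-correcting, being equivalent to a subspace of $C$. Thus the
spaces $E_uU_aQ_a$ are again mutually orthogonal with sum $\HH$.
\end{proof}

We look for suitable subspaces $Q_a$ inside stabilizer codes. Let $S$ be an $\Fp$-subspace
of $G$ with $S\subseteq S^\perp$. The operators $E_s$, $s\in S$, commute, and each of their
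joint eigenspaces is called a {\em stabilizer code} with stabilizer $S$. We use the
following standard facts, see \cite{crss,gottesman,ketkar}.

\begin{proposition}\label{prop:stab}
Let $C$ be a stabilizer code with stabilizer $S$.
\begin{itemize}
\item[(a)] We have $\dim C=q^n/|S|$, and the projector onto $C$ is
$|S|^{-1}\sum_{s\in S}c_sE_s$ with $|c_s|=1$.
\item[(b)] The space $E_vC$ equals $C$ if $v\in S^\perp$, and is orthogonal to $C$
otherwise.
\item[(c)] The restriction $E_v|_C$ is scalar for $v\in S$ and traceless for
$v\in S^\perp\setminus S$. As $v$ runs over coset representatives of $S^\perp/S$, these
restrictions form a basis of $\End(C)$.
\end{itemize}
\end{proposition}

Let $V=G/S^\perp$ be the space of {\em syndromes}. By Proposition \ref{prop:stab}, the code
$C$ is perfect if and only if each $x\in V$ is represented by exactly one word $e(x)$ of
weight at most one. Assume this for the rest of the section. Then $|V|=|S|=q^{2m}$, and the
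images $V_j$ of the spaces $G_j$ cover $V$ and meet pairwise in $0$. To a word $v\in G$ we
attach the function
$$
f_v:V\to\Fp,\qquad f_v(x)=\la v,e(x)\ra .
$$
It is linear on every $V_j$, and its restriction to $V_j$ determines the $j$th entry of
$v$. The functions $f_s$ with $s\in S$ are precisely the linear functions on $V$.

As in \cite{kyureghyan}, a non-zero $\gamma\in V$ is a {\em linear translator} of
$f:V\to\Fp$ if $f(x+\gamma)-f(x)$ does not depend on $x$. Put
$$
T_\gamma:=\{v\in S^\perp ~|~ \gamma \mbox{ is a linear translator of } f_v\},\qquad
d_\gamma:=|T_\gamma|/|S|.
$$
Then $T_\gamma=T_{-\gamma}$ is a subspace containing $S$. Consider also the words
$$
\tau(x,\gamma):=e(x)+e(\gamma)-e(x+\gamma)\in S^\perp .
$$
Suppose $\gamma\in V_j$. If $x\in V_j$, then $\tau(x,\gamma)=0$. Otherwise $\tau(x,\gamma)$
has weight three and agrees with $e(\gamma)$ at site $j$. Since $f_v(0)=0$, we have
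\begin{equation}\label{eq:tr}
\gamma \mbox{ is a linear translator of } f_v \iff
\la v,\tau(x,\gamma)\ra=0 \mbox{ for all } x\in V.
\end{equation}
Let $A_\gamma$ be the algebra of operators on $C$ which commute with
$E_{\tau(x,\gamma)}|_C$ for all $x\in V$. It is closed under taking adjoints.

\begin{lemma}\label{lem:alg}
The algebra $A_\gamma$ is spanned by the operators $E_v|_C$ with $v\in T_\gamma$, and has
dimension $d_\gamma$. If the projector onto a subspace $Q\subseteq C$ lies in $A_\gamma$,
then $E_{e(\gamma)}B(Q)=B(Q)$.
\end{lemma}
\begin{proof}
Conjugation by $E_{\tau(x,\gamma)}$ is diagonal in the basis of Proposition
\ref{prop:stab}(c), and it fixes $E_v|_C$ exactly when $\la v,\tau(x,\gamma)\ra=0$. So the
first statement follows from (\ref{eq:tr}). For the second, $Q$ is invariant under all
$E_{\tau(x,\gamma)}$, and hence
$$
E_{e(\gamma)}E_{e(x)}Q=E_{e(x+\gamma)}E_{\tau(x,\gamma)}Q=E_{e(x+\gamma)}Q .
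$$
Now sum over $x\in V$.
\end{proof}

We regard codes as points of the Grassmannian of subspaces of $\HH$ of dimension
$q^{n-2m}$.

\begin{theorem}\label{th:deform}
Let $C$ be a perfect stabilizer code and $0\neq\gamma\in V$. There is a smooth family of
perfect codes $C_L$ with $C_0=C$, where $L$ runs over an open ball around $0$ in a real
space of dimension $d_\gamma-1$, such that each equivalence class contains $C_L$ for only
finitely many $L$.
\end{theorem}
\begin{proof}
Let $W$ be the real space of traceless Hermitian elements of $A_\gamma$, so that
$\dim W=d_\gamma-1$. Put $N=E_{e(\gamma)}+E_{e(\gamma)}^\dagger$. For $L\in W$ with
eigenspaces $Q_\lambda$ define
$$
C_L:=\sum_\lambda \exp(\ii\lambda N)\,Q_\lambda .
$$
The projector onto $Q_\lambda$ is a polynomial in $L$. By Lemma \ref{lem:alg}, the ball
$B(Q_\lambda)$ is invariant under $E_{e(\gamma)}$ and its inverse, and hence under the
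one-site unitary $\exp(\ii\lambda N)$. So $C_L$ is perfect by Theorem \ref{th:switch}. It is
the image of $C$ under the mapping
$$
\psi\mapsto\sum_{k\geq0}\frac{\ii^k}{k!}\,N^kL^k\psi ,
$$
and therefore it depends smoothly on $L$.

The equivalence classes are the orbits of the compact group
$\Gamma=SU(q)^n\rtimes{\rm Sym}(n)$. Consider the mapping $\Phi(g,L)=gC_L$ on
$\Gamma\times W$. The Lie algebra of $\Gamma$ acts faithfully on $\HH$ by operators of the
form $R=\sum_{x\neq0}a_xE_{e(x)}$. The tangent space of the Grassmannian at $C$ is
${\rm Hom}(C,C^\perp)$, and the differential of $\Phi$ at $(1,0)$ sends $(R,L)$ to
\begin{equation}\label{eq:diff}
\psi\mapsto \sum_{x\neq0}a_xE_{e(x)}\psi+\ii NL\psi .
\end{equation}
Suppose that (\ref{eq:diff}) is zero. Its component in $E_{e(\gamma)}C$ shows that $L$ is
scalar, so $L=0$. Then all $a_x$ vanish as well. Thus $\Phi$ is an immersion at $(1,0)$,
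and it is injective on ${\mathcal U}\times\Omega$ for some neighbourhood ${\mathcal U}$ of
$1$ and some open ball $\Omega$ around $0$.

Assume that $C_{L_k}=g_kC'$ for a fixed code $C'$ and infinitely many distinct
$L_k\in\Omega$. By compactness there are $k\neq l$ with $g_kg_l^{-1}\in{\mathcal U}$. Then
$\Phi(g_kg_l^{-1},L_l)=\Phi(1,L_k)$, which contradicts injectivity.
\end{proof}

Call a perfect code {\em isolated} if all perfect codes sufficiently close to it are
equivalent to it. The next theorem is a converse of Theorem \ref{th:deform}. Its proof
linearizes the defining equations, as is done for commuting squares and complex Hadamard
matrices in \cite{nicoara}.

\begin{theorem}\label{th:tangent}
Let $C$ be a perfect stabilizer code.
\begin{itemize}
\item[(a)] The perfect codes sufficiently close to $C$ lie on a smooth real manifold of
dimension at most $\sum_{\gamma\neq0}d_\gamma$.
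\item[(b)] The code $C$ is isolated if and only if no function $f_v$ with
$v\in S^\perp\setminus S$ has a linear translator.
\end{itemize}
\end{theorem}
\begin{proof}
Let $J:C\to\HH$ be the inclusion. A subspace close to $C$ is the image of $J+X$ for a
unique $X:C\to C^\perp$. Since $C$ is perfect, we can write
$X=\sum_{x\neq0}E_{e(x)}JL_x$ with unique $L_x\in\End(C)$. The subspace is a perfect code
if and only if
\begin{equation}\label{eq:kl}
(J+X)^\dagger E_v(J+X)=0 \quad\mbox{ for all $v$ of weight one or two.}
\end{equation}
Let $v$ have syndrome $-\gamma$, where $\gamma\in V_j$. By Proposition \ref{prop:stab}(b),
the linearization of (\ref{eq:kl}) at $X=0$ is the following equation on $C$:
\begin{equation}\label{eq:lin}
E_vE_{e(\gamma)}L_\gamma+L_{-\gamma}^\dagger E_{e(\gamma)}E_v=0 .
\end{equation}
Taking $v=-e(\gamma)$ gives $L_{-\gamma}^\dagger=-L_\gamma$. Next take $v=e(x)-e(x+\gamma)$
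with $x\notin V_j$. This word vanishes at site $j$, so $E_v$ commutes with $E_{e(\gamma)}$.
Then (\ref{eq:lin}) says that $L_\gamma$ commutes with $E_{\tau(x,\gamma)}|_C$. Hence every
solution of the linearized system satisfies
$$
L_\gamma\in A_\gamma,\qquad L_{-\gamma}=-L_\gamma^\dagger \qquad (\gamma\neq0).
$$
These conditions define a real space of dimension $\sum_{\gamma\neq0}d_\gamma$. Indeed,
each $\gamma$ contributes $d_\gamma$ if $p=2$, and each pair $\pm\gamma$ contributes
$2d_\gamma$ if $p$ is odd. To obtain (a), apply the implicit function theorem to a maximal
set of real equations in (\ref{eq:kl}) whose differentials at $0$ are independent.

The condition in (b) means that $d_\gamma=1$ for all $\gamma$. If it fails, then $C$ is not
isolated by Theorem \ref{th:deform}. If it holds, then the manifold in (a) has dimension at
most $|V|-1=n(q^2-1)=\dim\Gamma$. We have seen that $g\mapsto gC$ is an immersion at $1$.
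Near $1$ it takes values in this manifold, so its image contains a neighbourhood of $C$ in
the manifold. Hence $C$ is isolated.
\end{proof}

\section{Families of nonadditive perfect codes}\label{sec-fam}

We apply Theorem \ref{th:deform} to a quantum Hamming code. We need a form of this code
which is adapted to the lines through one point, and so we include its construction.

\begin{lemma}\label{lem:weights}
There are elements $w_t\in\Fq^*$, $t\in\F\cup\{\infty\}$, such that
$$
\sum_{t\in\F}w_t=0,\qquad \sum_{t\in\F}w_t\,t=0,\qquad
\sum_{t\in\F}w_t\,t^{q+1}=-w_\infty .
$$
\end{lemma}
\begin{proof}
We must make the first two sums zero and the third non-zero. Start with $w_t=1$ for all
$t\in\F$. This works for $q=2$, whereas for $q>2$ all three sums vanish. If $q=3$, add $1$
to $w_t$ for $t\in{\mathbb F}_3$. The sums become $0,0,2$. If $q\geq4$, choose
$c\in\Fq\setminus\{0,1,-1\}$, subtract $c$ from $w_0$, and add $c$ to $w_t$ whenever
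$t^{q+1}=1$. The sums become $0,0,c$.
\end{proof}

Let $Y\subseteq\F^{m-1}$ be a set of representatives of the points of $PG(m-2,q^2)$, and put
$$
r:=|Y|=\frac{n-1}{q^2}\equiv1\pmod p .
$$
As sites we take the points of $PG(m-1,q^2)$. They are represented by the vectors $(y,t)$
with $y\in Y$, $t\in\F$, and by the vector $(0,\ldots,0,1)$, whose site we call $\infty$.
Write $x_j$ for the vector representing site $j$. Set $c_j=w_t$ if $x_j=(y,t)$ with
$y\in Y$, and $c_\infty=w_\infty$. Fix $\eta\in\F^*$ with $\eta^q=-\eta$, and let $G=\F^n$
with
$$
\la u,v\ra={\rm Tr}\Big(\eta\sum_j c_j\,u_jv_j^q\Big),
$$
where ${\rm Tr}$ is the trace from $\F$ to $\Fp$. On each site this is a non-degenerate
alternating form. Let
$$
S=\{(a\cdot x_j)_j ~|~ a\in\F^m\}
$$
be the simplex code. Then $S^\perp$ is the kernel of $v\mapsto\sum_jc_jv_j^qx_j$. This
mapping identifies $V$ with $\F^m$ and $V_j$ with $\F x_j$. In particular, every syndrome
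is represented by exactly one word of weight at most one, and a word of weight three in
$S^\perp$ is supported on a projective line.

For a projective line $\Lambda$, let $S_\Lambda$ be the space of words which agree with a
word of $S$ on $\Lambda$ and vanish elsewhere. It has dimension $4h$ over $\Fp$, and each
of its non-zero words vanishes at exactly one point of $\Lambda$. Call $\Lambda$
{\em isotropic} if the form vanishes on $S_\Lambda$, or equivalently if
$S_\Lambda\subseteq S^\perp$.

All $r$ lines through $\infty$ are isotropic. Indeed, on the line belonging to $y\in Y$ a
word of $S$ has entries $\alpha+\beta t$ at $(y,t)$ and $\beta$ at $\infty$, and Lemma
\ref{lem:weights} gives
\begin{equation}\label{eq:iso}
\sum_{t\in\F}w_t(\alpha+\beta t)(\alpha'+\beta't)^q+w_\infty\,\beta\beta'^{\,q}=0 .
\end{equation}
Since $r\equiv1\pmod p$, each word of $S$ is the sum of its restrictions to these lines.
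Hence $S\subseteq S^\perp$, and a stabilizer code with stabilizer $S$ is perfect. We fix
one such code $C$ and call it the {\em Hamming code}.

\begin{lemma}\label{lem:line}
Let $0\neq\gamma\in V_j$, and let $\Lambda$ be an isotropic line through the site $j$. If
$v\in S_\Lambda$ and $\la v,e(\gamma)\ra=0$, then $v\in T_\gamma$.
\end{lemma}
\begin{proof}
We have $v\in S^\perp$, so it is enough to check (\ref{eq:tr}). A non-zero word
$\tau=\tau(x,\gamma)$ is supported on a line $\Lambda'$ through $j$. If
$\Lambda'\neq\Lambda$, then the two lines share only the site $j$, and
$\la v,\tau\ra=\la v,e(\gamma)\ra=0$. If $\Lambda'=\Lambda$, choose $s\in S$ which agrees
with $v$ on $\Lambda$. Then $\la v,\tau\ra=\la s,\tau\ra=0$, because $\tau\in S^\perp$.
\end{proof}

A code is {\em codeword stabilized} \cite{cross} if it is spanned by joint eigenvectors of
a maximal commuting set of Pauli operators. Every stabilizer code has this property. For
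given $n$ and $q$ there are only finitely many such codes, since the joint eigenspaces in
question are one-dimensional. Put
$$
D:=p^{(4h-1)r+1-2hm}.
$$
For $m\geq3$ we have $r>m$, and so $D>1$.

\begin{theorem}\label{th:main}
Let $q$ be a prime power and $m\geq3$. The Hamming code lies in a smooth family of perfect
codes with $D-1$ real parameters, in which every equivalence class occurs only finitely
often. In particular, there are uncountably many inequivalent perfect codes with parameters
(\ref{eq:par}). All but finitely many members of the family are nonadditive, and are not
even equivalent to a codeword stabilized code.
\end{theorem}
\begin{proof}
Take $0\neq\gamma\in V_\infty$. For each line $\Lambda$ through $\infty$, the words of
$S_\Lambda$ orthogonal to $e(\gamma)$ form a space of dimension $4h-1$, which lies in
$T_\gamma$ by Lemma \ref{lem:line}. The sum of these $r$ spaces is direct, since a word of
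$S_\Lambda$ is determined by its entries on $\Lambda\setminus\{\infty\}$. This sum is
orthogonal to $e(\gamma)$, whereas $S\subseteq T_\gamma$ is not. Hence
$\dim T_\gamma\geq(4h-1)r+1$, that is, $d_\gamma\geq D$. Now apply Theorem \ref{th:deform}.
\end{proof}

\begin{ex}
For $q=2$ we have $D=2^{(3n+1)/4}/(3n+1)$. So the Hamming code $C$ on $21$ qubits lies in a
family of perfect codes with $1023$ parameters. One curve in this family is easy to write
down. Let $\{\infty,1,2,3,4\}$ be a line of $PG(2,4)$, and label the Pauli matrices so that
the entry $1\in{\mathbb F}_4$ corresponds to $X$. Lemma \ref{lem:line} applies to the word
with entries $0,1,1,1,1$ on this line. Therefore
$$
\exp(\ii\theta\, Z_\infty X_1X_2X_3X_4)\,C
$$
is a perfect code for every real $\theta$, and it is nonadditive for all sufficiently small
$\theta\neq0$.
\end{ex}

When $q$ is prime, Theorem \ref{th:tangent} gives an almost matching upper bound. For this
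we need the following lemma.

\begin{lemma}\label{lem:spread}
Let $W$ be a four-dimensional space over $\Fp$, covered by two-dimensional subspaces
$W_0,\ldots,W_{p^2}$ which meet pairwise in $0$. Let $f:W\to\Fp$ be linear on each $W_k$
and have a linear translator $\gamma\in W_0$. Then $f$ agrees outside $W_0$ with a linear
function $\lambda$, and $\lambda(\gamma)=f(\gamma)$.
\end{lemma}
\begin{proof}
After subtracting a linear function we may assume that $f(\gamma)=0$. Then $f$ is a
function on $W/\Fp\gamma$. Write this quotient as $\Fp^2\times\Fp$, where $O=0\times\Fp$ is
the image of $W_0$. No two of the spaces $W_k$ lie in a common three-dimensional subspace.
Hence $W_1,\ldots,W_{p^2}$ are mapped onto distinct planes not containing $O$. There are
exactly $p^2$ such planes, so $f$ is linear on each of them.

In particular $f(u,0)$ is linear in $u$. For $u\neq0$ put $g_u(a)=f(u,a)-f(u,0)$. If $u,u'$
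are linearly independent, then $(u,a)$ and $(u',a')$ span a plane not containing $O$, and
so
$$
g_{u+u'}(a+a')=g_u(a)+g_{u'}(a').
$$
Setting $a'=0$ or $a=0$ gives $g_u=g_{u+u'}=g_{u'}$. Thus all $g_u$ are equal to one
additive function $g$, and we can take $\lambda(u,a)=f(u,0)+g(a)$.
\end{proof}

\begin{theorem}\label{th:prime}
Let $q=p$ be prime.
\begin{itemize}
\item[(a)] If $m=2$, then every perfect stabilizer code is isolated.
\item[(b)] If $m\geq3$, then the perfect codes sufficiently close to the Hamming code lie
on a manifold of dimension at most $n(p^2-1)D$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $0\neq\gamma\in V_j$. Suppose first that $m=2$ and $v\in T_\gamma$. By Lemma
\ref{lem:spread} there is $s\in S$ with $f_v=f_s$ outside $V_j$. Then $v-s\in S^\perp$ has
weight at most one, and so $v=s$. Hence (a) follows from Theorem \ref{th:tangent}(b).

For (b) we count the words $v\in G$ for which $\gamma$ is a linear translator of $f_v$.
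There are $p^2$ possibilities for $f_v$ on $V_j$. The space $V$ is covered by the $r$
two-dimensional $\F$-subspaces containing $V_j$, and on each of them Lemma \ref{lem:spread}
leaves at most $p^3$ possibilities. So these words form a space of size at most $p^{3r+2}$.
This space contains $e(\gamma)$, which is not in $S^\perp$. Hence
$|T_\gamma|\leq p^{3r+1}$ and $d_\gamma\leq D$. The bound follows from Theorem
\ref{th:tangent}(a).
\end{proof}

\begin{remark}
Theorem \ref{th:prime}(a) is a local statement. It does not exclude nonadditive perfect
codes of length $p^2+1$ for odd $p$, but it shows that they cannot be reached from a
stabilizer code along a path of perfect codes.
\end{remark}

\section{Further constructions for qubits}\label{sec-qubit}

From now on $q=2$, so that $3n+1=4^m$ and all Pauli operators are Hermitian. In this case
deformations exist without any assumption on the stabilizer.

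\begin{theorem}\label{th:all}
No perfect stabilizer code on more than five qubits is isolated.
\end{theorem}
\begin{proof}
Let $0\neq\gamma\in V_j$. Since $\tau(x,\gamma)=\tau(x+\gamma,\gamma)$, condition
(\ref{eq:tr}) involves $(4^m-4)/2=3(n-1)/2$ non-zero words. This number is even, and the
three non-zero words of each $G_k$ add up to zero. So the sum of all these words is zero,
and (\ref{eq:tr}) imposes at most $3(n-1)/2-1$ independent conditions. As
$\dim S^\perp/S=2n-4m$, we get
$$
\log_2d_\gamma\geq\frac{n+5}{2}-4m .
$$
The right-hand side is positive for $m\geq3$, and Theorem \ref{th:deform} applies.
\end{proof}

The codes $C_L$ of Theorem \ref{th:deform} are contained in $C+E_{e(\gamma)}C$, which is a
stabilizer code. To obtain strongly nonadditive codes we switch mutually orthogonal parts
of $C$ along syndromes which span $V$. This is analogous to the construction of classical
perfect codes of full rank by Etzion and Vardy \cite{etzion-vardy}. In the quantum case we
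must also control arbitrary local unitaries, which is done by the next lemma.

\begin{lemma}\label{lem:product}
Let $C'$ be a stabilizer code with stabilizer $S'$. Suppose that for every site $j$ there
are disjoint sets of sites $I_1,I_2$, neither containing $j$, such that no non-zero word of
$S'$ vanishes on all of $I_1$ or on all of $I_2$. If a tensor product
$g=g_1\otimes\ldots\otimes g_n$ of unitaries acts on $C'$ as a scalar, then $g$ is a scalar
multiple of a Pauli operator.
\end{lemma}
\begin{proof}
For $u\in G_k$ let $a_k(u)$ be the absolute value of the coefficient of the corresponding
Pauli matrix in $g_k$. Then $\sum_{u\in G_k}a_k(u)^2=1$. Let $P'$ be the projector onto
$C'$, and fix $j$. Proposition \ref{prop:stab}(a) gives
\begin{eqnarray*}
1=\frac{|\tr(gP')|}{\tr P'} &\leq& \sum_{s\in S'}\prod_ka_k(s_k)\\
&\leq& \max_{u\in G_j}a_j(u)\cdot\sum_{s\in S'}\;
\prod_{k\in I_1}a_k(s_k)\prod_{k\in I_2}a_k(s_k).
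\end{eqnarray*}
Restriction to $I_1$ is injective on $S'$, so
$\sum_{s\in S'}\prod_{k\in I_1}a_k(s_k)^2\leq1$, and the same holds for $I_2$. By the
Cauchy--Schwarz inequality the last sum in the display is at most $1$. Hence $a_j(u)=1$ for
some $u$, which means that $g_j$ is a multiple of a Pauli matrix.
\end{proof}

\begin{theorem}\label{th:strong}
For every $m\geq3$ there is a perfect code on $n=(4^m-1)/3$ qubits on which no non-scalar
tensor product of one-site unitaries acts as a scalar. In particular, this code is strongly
nonadditive.
\end{theorem}
\begin{proof}
Let $C$ be the Hamming code, put $K=\dim C$, and write
${\mathbb F}_4=\{0,1,\omega,\omega^2\}$. All $c_j$ equal $1$, and $\lambda^3=1$ for
$\lambda\in{\mathbb F}_4^*$. So the products $s_js_j'^{\,2}$ with $s,s'\in S$ do not depend
on the choice of the representatives $x_j$. Consequently (\ref{eq:iso}) shows that every
line is isotropic. Recall that every non-zero word of $S$ has weight $4^{m-1}$, and note
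that
\begin{equation}\label{eq:count}
4^{m-1}>4m+2 .
\end{equation}
A word of $S_\Lambda$ may be prescribed arbitrarily at two points of $\Lambda$, and is then
determined.

Let $b_1,\ldots,b_m$ be the points given by the standard basis of ${\mathbb F}_4^m$, and
let $b_0$ be the point given by $(1,\ldots,1)$. Since $m\geq3$, no three of these $m+1$
points are collinear. Let $e_1,\ldots,e_{2m}$ be the words of weight one which have entry
$1$ or $\omega$ at one of the sites $b_1,\ldots,b_m$, and let $\gamma_a$ be the syndrome of
$e_a$. We define the following words, each in the space $S_\Lambda$ of the indicated line.
\begin{itemize}
\item For $1\leq j\leq m$, the word $z_j$ on the line $b_jb_0$ has entry $0$ at $b_j$ and
entry $1$ at $b_0$.
\item If $e_a\neq e_c$ belong to the same site $b_j$, the word $v_{ac}=v_{ca}$ on the line
$b_jb_0$ has entry $0$ at $b_j$ and entry $\omega$ at $b_0$.
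\item If $e_a$ and $e_c$ belong to different sites $b_j$ and $b_k$, the word
$v_{ac}=v_{ca}$ on the line $b_jb_k$ agrees with $e_a$ at $b_j$ and with $e_c$ at $b_k$.
\end{itemize}

Fix $a$, and let $b_j$ be the site of $e_a$. The $2m$ words $z_j$ and $v_{ac}$, $c\neq a$,
lie on $m$ lines through $b_j$. At $b_j$ each of them is zero or agrees with $e_a$. Hence
they are pairwise orthogonal, and by Lemma \ref{lem:line} they belong to $T_{\gamma_a}$.
Each of the $m$ lines carries two of these words, which are distinct and non-zero. So a
non-trivial ${\mathbb F}_2$-linear combination of the $2m$ words is non-zero and has weight
at most $4m+1$. By (\ref{eq:count}) they are linearly independent modulo $S$.

Let $Q_a$ be the space of all $\psi\in C$ with
$$
E_{z_j}\psi=-\psi,\qquad E_{v_{ac}}\psi=\psi \mbox{ for } c>a,\qquad
E_{v_{ac}}\psi=-\psi \mbox{ for } c<a .
$$
Its projector lies in $A_{\gamma_a}$, and $\dim Q_a=K/4^m$ by Proposition
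\ref{prop:stab}(c). For $a\neq c$ the spaces $Q_a$ and $Q_c$ lie in different eigenspaces
of $E_{v_{ac}}$, so they are orthogonal. Let $Q_0$ be the orthogonal complement of
$Q_1+\ldots+Q_{2m}$ in $C$. Then $\dim Q_0>K/2$. Choose $\theta$ with $\sin\theta\neq0$. By
Lemma \ref{lem:alg} and Theorem \ref{th:switch},
$$
C(\theta):=Q_0+\sum_{a=1}^{2m}\exp(\ii\theta E_{e_a})\,Q_a
$$
is a perfect code.

Next we find a stabilizer code inside $Q_0$ to which Lemma \ref{lem:product} applies. The
supports of $z_1,\ldots,z_m$ meet only in $b_0$, where all these words have entry $1$, and
together they contain $3m+1$ sites. So the $z_j$ are pairwise orthogonal and linearly
independent modulo $S$. Therefore
$$
C':=\{\psi\in C ~|~ E_{z_j}\psi=\psi \mbox{ for } 1\leq j\leq m\}
$$
is a stabilizer code, whose stabilizer $S'$ is spanned by $S$ and the $z_j$. It is
orthogonal to $Q_1,\ldots,Q_{2m}$, and so $C'\subseteq Q_0$.

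Fix a site $k$, and let $Z$ consist of $k$ and the supports of the $z_j$. A hyperplane
misses $4^{m-1}$ points, so by (\ref{eq:count}) the complement of any $4m+2$ points spans
the projective space. Since $|Z|\leq3m+2$, there are two disjoint sets of $m$ independent
points outside $Z$. Each line $b_jb_0$ has at least two points different from $b_j$, $b_0$
and $k$. For every $j$, add one of these points to the first set and another to the second.
We obtain disjoint sets $I_1,I_2$ not containing $k$. If a word
$s+\sum_j\varepsilon_jz_j$ with $s\in S$ vanishes on one of them, then the independent
points give $s=0$, and the added points give $\varepsilon_j=0$ for all $j$. So $C'$
satisfies the assumption of Lemma \ref{lem:product}.

Now let a tensor product $g$ of one-site unitaries act on $C(\theta)$ as a scalar. By Lemma
\ref{lem:product} we may assume that $g=E_u$. Since $E_u$ preserves $Q_0\subseteq C$, we
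have $u\in S^\perp$. If $u\notin S$, then both eigenspaces of $E_u|_C$ have dimension
$K/2<\dim Q_0$, which is impossible. So $u\in S$, and $E_u$ acts on $C$ and on $C(\theta)$
as the same scalar $\mu$. For $0\neq\psi\in Q_a$ we have
$$
E_u\big(\cos\theta\,\psi+\ii\sin\theta\,E_{e_a}\psi\big)=
\mu\big(\cos\theta\,\psi+(-1)^{\la u,e_a\ra}\,\ii\sin\theta\,E_{e_a}\psi\big).
$$
As $\sin\theta\neq0$, this forces $\la u,e_a\ra=0$ for all $a$. Hence $u$ vanishes at
$b_1,\ldots,b_m$, and so $u=0$.

Finally, suppose that a code equivalent to $C(\theta)$ lies in a stabilizer code other than
$\HH$. Then some $E_u$ with $u\neq0$ acts on it as a scalar. Conjugating by the equivalence
gives a non-scalar tensor product of unitaries which acts on $C(\theta)$ as a scalar, and
we have just excluded this.
\end{proof}

By \cite[Corollary 10]{rains}, every two-dimensional one-error-correcting code on five
qubits is equivalent to the Hamming code. Combining this with Theorems \ref{th:main} and
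\ref{th:strong}, we get the complete answer for qubits.

\begin{corollary}
Let $n=(4^m-1)/3$ with $m\geq2$. If $n=5$, then all perfect codes on $n$ qubits are
equivalent to one stabilizer code. If $n>5$, then they form uncountably many equivalence
classes. All but finitely many of these classes are nonadditive, and some are strongly
nonadditive.
\end{corollary}

\end{document}
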